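\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pres}{\mathscr{P}}
\newcommand{\Han}{\mathscr{H}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{Preserving positivity for matrices with chordal and general sparsity constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entrywise functions that preserve positive semidefiniteness of nonnegative matrices with zeros according to a graph $G$ are known when $G$ is a tree (Guillot, Khare, and Rajaratnam) or a complete graph (Bouthat and Guillot). We determine them, with no regularity assumption, for every connected non-complete graph whose blocks are chordal or bipartite. The answer is an explicit system of differential inequalities, which depends on $G$ only through its clique number $\omega$ and the order of its largest nearly complete subgraph. We also show that the criterion for trees is exact for a connected graph on at least three vertices if and only if that graph is bipartite. Finally, for an arbitrary graph, every preserver for the complete graph $K_\omega$ becomes a preserver for $G$ after multiplication by $x^k$, where $k=O(\omega\log^6\omega)$. Hence the critical exponent of every graph is $\omega^{1+o(1)}$, and a family of graphs forces absolute monotonicity exactly when its clique numbers are unbounded.
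\end{abstract}
\maketitle

\section{Introduction and main results}

By work of Schoenberg \cite{Schoenberg}, Rudin \cite{Rudin}, and Vasudeva \cite{Vasudeva}, an entrywise map preserves positive semidefiniteness in all dimensions only if it is given by a power series with nonnegative coefficients. More functions become available when the dimension is fixed or when some entries must vanish. The second situation is typical of covariance matrices in graphical models. It was studied by Guillot, Khare, and Rajaratnam \cite{GKR-sparse}, whose main theorem describes the preservers for matrices with zeros according to a tree. They also asked which families of graphs force preservers to be absolutely monotonic.

Bouthat and Guillot \cite{BG1} recently settled the case of a complete graph. For other graphs, the characterizations we are aware of concern only power functions \cite{GKR-crit,BG2}. In this paper we treat arbitrary functions on all chordal and all bipartite graphs, and we answer the question on absolute monotonicity.

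Fix $0<R\leq\infty$ and put $I:=[0,R)$. For $J\subset\R$, let $\bp_n(J)$ be the set of $n\times n$ positive semidefinite matrices with entries in $J$. For a graph $G$ on $n$ vertices, $\bp_G(J)$ consists of those $A=(a_{ij})\in\bp_n(J)$ with $a_{ij}=0$ whenever $i\neq j$ are not adjacent. We write $f[A]:=(f(a_{ij}))$. As in \cite{GKR-sparse}, $f_G[A]$ is obtained by applying $f$ on the diagonal and the edges, and keeping zeros elsewhere. Thus $f_G[A]=f[A]$ if $f(0)=0$. Set
\begin{align*}
\Pres_n&:=\{f:(0,R)\to\R \ :\ f[A]\succeq0 \text{ for all } A\in\bp_n((0,R))\},\\
\Pres_G&:=\{f:I\to\R \ :\ f_G[A]\succeq0 \text{ for all } A\in\bp_G(I)\}.
\end{align*}
Let $\omega(G)$ be the clique number of $G$. Let $r(G)$ be the largest $r$ such that $K_r-e$, the complete graph minus one edge, is a subgraph of $G$ (not necessarily induced). If $G$ is connected and non-complete, then $r(G)\geq3$ and $r(G)\in\{\omega(G),\omega(G)+1\}$.

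We call $A$ a \emph{clique sum} for $G$ if it is a sum of positive semidefinite matrices, each supported on a clique of $G$. The summands may have negative entries. Finally, $\E:=x\frac{d}{dx}$.

\begin{utheorem}\label{thmA}
Let $G$ be a connected non-complete graph, with $\omega=\omega(G)$ and $r=r(G)$, and let $f:I\to\R$. The following are equivalent:
\begin{enumerate}
\item $f_G[A]\succeq0$ for every clique sum $A\in\bp_G(I)$;
\item $f(0)=0$, $f\in\Pres_\omega$, and $f(x)/x\in\Pres_{r-1}$;
\item $f$ is continuous on $I$, $f(0)=0$, and, in the sense of distributions on $(0,R)$,
\[
f^{(k)}\geq0\quad(0\leq k\leq r-1),\qquad \big(\E^{i+j}f\big)_{i,j=0}^{\omega-1}\succeq0 .
\]
\end{enumerate}
If every block of $G$ is chordal or bipartite, in particular if $G$ is chordal or bipartite, then these conditions are also equivalent to:
\begin{enumerate}
\item[(4)] $f\in\Pres_G$.
\end{enumerate}
\end{utheorem}

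Trees have $(\omega,r)=(2,3)$, so the main theorem of \cite{GKR-sparse} describes the first member of this family of classes. Taking $f(x)=x^\alpha$ recovers the admissible powers found in \cite{GKR-crit} for chordal and bipartite graphs. Condition (3) is necessary for membership in $\Pres_G$ for every connected non-complete $G$. Our second result determines exactly how far the criterion for trees extends.

\begin{utheorem}\label{thmB}
Let $G$ be a connected graph with at least three vertices. Then $\Pres_G$ coincides with the class of preservers for trees on at least three vertices if and only if $G$ is bipartite.
\end{utheorem}

In particular, (3) is not sufficient for any triangle-free graph that is not bipartite. Powers do not detect this for odd cycles, which admit the same powers as trees \cite{GKR-crit}.

For general graphs, we show that the largest clique still controls the preservers up to a power of $x$. Write $\chi(G)$ for the chromatic number. The \emph{critical exponent} $\CE(G)$ is the infimum of the $\beta>0$ such that $x^\alpha\in\Pres_G$ for all $\alpha\geq\beta$.

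\begin{utheorem}\label{thmC}
There is an absolute constant $C_0$ with the following property. Let $G$ be any graph with clique number $\omega\geq2$, and let $k$ be an integer with
\[
k\geq\min\big(\chi(G),\ C_0\,\omega\log^6\omega\big).
\]
Then the Schur power $A^{\circ k}$ is a clique sum for every $A\in\bp_G([0,\infty))$. Consequently,
\[
x^k\cdot\Pres_\omega\ \subset\ \Pres_G\ \subset\ \Pres_\omega
\qquad\text{and}\qquad \omega-2\leq\CE(G)\leq k+\omega-2 .
\]
\end{utheorem}

In the first inclusion functions are given the value $0$ at $0$, and in the second they are restricted to $(0,R)$. The previous general bound was $\CE(G)\leq\operatorname{tw}(G)$, the treewidth \cite{BG2}, and treewidth is unbounded already for $\omega=2$.

\begin{corollary}\label{cor:family}
Let $\mathcal G$ be a family of graphs. Every function in $\bigcap_{G\in\mathcal G}\Pres_G$ is absolutely monotonic on $I$ if and only if $\sup_{G\in\mathcal G}\omega(G)=\infty$.
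\end{corollary}

\begin{remark}
We do not describe $\Pres_G$ exactly for every graph. Theorem \ref{thmB} shows that $\omega$ and $r$ do not suffice for this, as do the examples in \cite{BG2}. The bound on $\CE(G)$ in Theorem \ref{thmC} has optimal order up to the logarithmic factor. We do not know whether that factor can be removed. For perfect graphs it can, since the theorem then gives $\CE(G)\leq2\omega-2$.
\end{remark}

Section \ref{S2} recalls earlier work. Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC} are proved in Sections \ref{S3}, \ref{S4}, and \ref{S5}, respectively.

\medskip\noindent\emph{Notation:} Graphs are finite and simple. A matrix is \emph{supported on} $U$ if it vanishes outside $U\times U$, and $A|_U$ is the principal submatrix indexed by $U$. The entrywise product is denoted by $\circ$, and the all-ones matrix by $\mathbf 1$. We write $\F_k$ for the cone of sums of positive semidefinite matrices, each supported on at most $k$ indices (factor width at most $k$). Both $\F_k$ and the cone of clique sums are closed, since each summand is dominated by the sum. Smoothness always refers to $(0,R)$.

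\section{Literature review}\label{S2}

We begin with the result that we generalize.

\begin{theorem}[Guillot, Khare, and Rajaratnam {\cite[Theorem A]{GKR-sparse}}]\label{T:tree}
Let $G$ be a tree with at least three vertices and $f:I\to[0,\infty)$. Then $f\in\Pres_G$ if and only if $f(\sqrt{xy})^2\leq f(x)f(y)$ for $x,y\in I$, and $f(x+y)\geq f(x)+f(y)$ for $x,y,x+y\in I$.
\end{theorem}

Let $\Han_n$ be the class of continuous $f:(0,R)\to\R$ such that $q(\E)^2f$ is a nonnegative distribution for every real polynomial $q$ of degree less than $n$. This is the meaning of the inequality $(\E^{i+j}f)_{i,j=0}^{n-1}\succeq0$. Since $\E x^\alpha=x^\alpha(\E+\alpha)$, the class $\Han_n$ is stable under multiplication by every real power of $x$.

\begin{theorem}[Bouthat and Guillot \cite{BG1}]\label{T:BG}
Let $n\geq2$.
\begin{enumerate}
\item $f\in\Pres_n$ if and only if $f\in\Han_n$ and $f^{(k)}\geq0$ as a distribution for $0\leq k\leq n-1$.
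\item A smooth $f$ lies in $\Han_n$ if and only if $f[uu^T]\succeq0$ for all $u\in(0,\sqrt R)^n$.
\end{enumerate}
\end{theorem}

This theorem builds on the necessary conditions of Horn and Loewner \cite{Horn}, on Karlin's criterion for total positivity, and on an extension principle of Khare and Tao \cite{KT}. For $n\geq2$, every $f\in\Pres_n$ is continuous, nonnegative, and nondecreasing. We always extend it to $0$ by continuity. The extension preserves positivity on $\bp_n(I)$, as one sees by letting $\delta\to0^+$ in $A+\delta\mathbf 1$.

FitzGerald and Horn \cite{FH} proved that $x^\alpha\in\Pres_n$ exactly when $\alpha$ is a nonnegative integer or $\alpha\geq n-2$. Guillot, Khare, and Rajaratnam \cite{GKR-crit} showed that $\CE(G)=r(G)-2$ for chordal graphs, and they gave sufficient conditions for general functions in terms of Loewner superadditivity. Bouthat and Guillot \cite{BG2} showed that this formula fails in general. They also proved the bounds $\CE(G)\leq2$ for triangle-free graphs and $\CE(G)\leq3$ for planar graphs, both sharp. The factorization $f[A]=A\circ h[A]$, with $h(x)=f(x)/x$, is used for powers in \cite[Lemma 2.1]{BG2}, and it is also our starting point.

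Johnston, Moein, and Plosker \cite{JMP} showed that large Schur powers of a generic positive semidefinite matrix lie in $\F_2$. There the exponent depends on the matrix, whereas in Theorem \ref{thmC} it depends only on $\omega$.

\section{Characterizing functions preserving positivity for chordal and bipartite graphs}\label{S3}

Let $A=\sum_CA_C$ be a clique sum and $f(x)=xh(x)$. Then
\begin{equation}\label{E:basic}
f[A]=\sum_C A_C\circ h[A],
\end{equation}
so $f[A]\succeq0$ as soon as $h[A|_C]\succeq0$ for every maximal clique $C$. When $r=\omega$, the function $h$ need not lie in $\Pres_\omega$. Moreover, the summands $A_C$ can have negative entries, to which $f$ cannot be applied. These two difficulties are resolved by Proposition \ref{P:key}.

\subsection{Decompositions of positive semidefinite matrices}

The next two lemmas are standard. Part (1) of the first is familiar from the theory of quantum measurements (cf.\ \cite{MKNP}). The chordal case of the second is in \cite{AHMR}, and the bipartite case is in \cite{BermanGrone}.

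\begin{lemma}\label{L:dec}
Let $B\succeq0$.
\begin{enumerate}
\item If $B|_U=\sum_aB_a$ with $B_a\succeq0$, then $B=\sum_a\widehat B_a$ with $\widehat B_a\succeq0$ and $\widehat B_a|_U=B_a$.
\item If $b_{ij}\leq0$ for all $i\neq j$, then $B$ is a sum of positive semidefinite matrices supported on singletons and on pairs $\{i,j\}$ with $b_{ij}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking a Schur complement gives $B=Y^TB|_UY+S$, where $Y=(\Id\ \ *)$ and $S\succeq0$ is supported outside $U$. Use the matrices $Y^TB_aY$, and add $S$ to one of them.

(2) The Perron--Frobenius theorem, applied to each irreducible block, gives a positive vector $d$ with $Bd\geq0$ entrywise. Then
\[
B=\sum_{i<j}|b_{ij}|d_id_j\Big(\frac{e_i}{d_i}-\frac{e_j}{d_j}\Big)\Big(\frac{e_i}{d_i}-\frac{e_j}{d_j}\Big)^T+\sum_i\frac{(Bd)_i}{d_i}e_ie_i^T.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:cliquesum}
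If every block of a connected graph $G$ is chordal or bipartite, then every $A\in\bp_G([0,\infty))$ is a clique sum.
\end{lemma}

\begin{proof}
If $G$ is chordal, take Schur complements along a perfect elimination ordering. Each step removes a rank-one matrix supported on a clique and creates no new edge. If $G$ is bipartite, change the signs of the indices on one side and apply Lemma \ref{L:dec}(2).

Now suppose $G=G_1\cup G_2$, where $G_1$ and $G_2$ share only a vertex $v$. Write $A$ as the Gram matrix of vectors $u_i$. Split $u_v=u'+u''$, where $u'$ is the projection of $u_v$ onto the span of the other vectors of $G_1$. Using $u'$ on $G_1$ and $u''$ on $G_2$ expresses $A$ as a sum of elements of $\bp_{G_1}([0,\infty))$ and $\bp_{G_2}([0,\infty))$. Conclude by induction on the number of blocks.
\end{proof}

\subsection{Derivatives and monotonicity}

We need a variant of the descent theorem of \cite{BG1}, in which boundedness replaces the sign conditions.

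\begin{lemma}\label{L:descent}
Let $n\geq2$ and let $f\in\Han_n$ be smooth.
\begin{enumerate}
\item If $f$ is bounded near $0$, then $f'\in\Han_{n-1}$.
\item $f\in\Pres_n$ if and only if $f,f',\dots,f^{(n-2)}$ are bounded near $0$. In that case $f'\in\Pres_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $g(t)=f(e^t)$, $D=d/dt$, and $Q=q(D)^2g$, where $\deg q\leq n-2$. Then $Q''=(Dq(D))^2g\geq0$, so $Q$ is convex. For a fixed smooth, compactly supported probability density $\phi$, the quantity
\[
\int Q(t+s)\phi(s)\,ds=\int g(t+s)\,\big(q(-D)^2\phi\big)(s)\,ds
\]
stays bounded as $t\to-\infty$. A convex function with negative slope at some point tends to $+\infty$ at $-\infty$, so $Q'\geq0$ everywhere. Thus $\E f\in\Han_{n-1}$, and hence $f'=x^{-1}\E f\in\Han_{n-1}$.

(2) If $f\in\Pres_n$, the listed functions are nonnegative and nondecreasing, hence bounded near $0$. Conversely, if they are bounded near $0$, then iterating (1) gives $f^{(k)}\in\Han_{n-k}$ for $k\leq n-1$. In particular $f^{(k)}\geq0$ for these $k$. Theorem \ref{T:BG} now gives $f\in\Pres_n$ and $f'\in\Pres_{n-1}$ (the latter being trivial for $n=2$).
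\end{proof}

The next lemma is the integration argument of \cite{FH}.

\begin{lemma}\label{L:mono}
Let $k\geq1$ and let $g\in\Pres_{k+1}$ be smooth. If $M,M'\in\bp_N(I)$ and $M-M'\in\F_k$, then $g[M]\succeq g[M']$.
\end{lemma}

\begin{proof}
For small $\delta>0$,
\[
g[M+\delta\mathbf 1]-g[M'+\delta\mathbf 1]=\int_0^1(M-M')\circ g'[tM+(1-t)M'+\delta\mathbf 1]\,dt.
\]
Since $g'\in\Pres_k$, the Schur product theorem applies to each summand of $M-M'$. So the integrand is positive semidefinite. Let $\delta\to0^+$.
\end{proof}

\subsection{Gaining one dimension}

\begin{proposition}\label{P:key}
Let $n\geq3$, let $h\in\Pres_{n-1}\cap\Han_n$ be smooth, and let $M=(m_{ij})\in\bp_n(I)$. Then $h[M]\succeq0$ in each of the following cases:
\begin{enumerate}
\item $M$ has at least two zero entries above the diagonal;
\item $M-\xi\xi^T\in\F_{n-2}$ for some $\xi\in\R^n$, whose coordinates may have either sign.
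\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{T:BG}(2) and continuity, $h[\zeta\zeta^T]\succeq0$ for $\zeta\in[0,\sqrt R)^n$. This settles the case where $M$ has rank at most one.

\medskip\noindent\textbf{Proof of (1).} Assume $M\neq0$. For an index $a$ with $m_{aa}>0$, let $\zeta=Me_a/\sqrt{m_{aa}}$ and $S=M-\zeta\zeta^T$. Then $S\succeq0$, and its $a$th row vanishes. By Lemma \ref{L:mono}, it suffices to choose $a$ so that $S\in\F_{n-2}$. By Lemma \ref{L:dec}(1), this holds if there is a set $U\not\ni a$ with $S|_U\in\F_{|U|-1}$. Indeed, each lifted summand then vanishes at $a$ and at one index of $U$.

Suppose some row $l$ contains two off-diagonal zeros. We can choose distinct $l,a,b$ with $m_{la}=m_{lb}=0$ and $m_{aa}>0$: use any positive diagonal entry if $M$ has a zero row, taking that row as $l$. Then $s_{lb}=0$, and $U=\{l,b\}$ works.

Otherwise the diagonal is positive, and $m_{ab}=m_{kl}=0$ for four distinct indices. Then $s_{kl}\leq0$, $s_{kb}=m_{kb}\geq0$, and $s_{lb}=m_{lb}\geq0$. Change the sign of the index $b$ and apply Lemma \ref{L:dec}(2). This shows that $U=\{k,l,b\}$ works.

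\medskip\noindent\textbf{Proof of (2).} Suppose that $c^Th[M]c<0$ for some $c\in\R^n$. We reach a contradiction in three steps.

\smallskip\noindent\textbf{Step 1: an extremal counterexample.} Fix $\rho$ with $\max_im_{ii}<\rho<R$. Let $\mathcal C$ be the closed set of entrywise nonnegative matrices of the form $\xi\xi^T+N$, with $\xi\in\R^n$ and $N\in\F_{n-2}$. For $X\in\mathcal C$ with all $x_{ii}<\rho$, define
\[
\Phi(X):=c^Th[X]c+\epsilon\sum_i\frac{x_{ii}}{\rho-x_{ii}},
\]
where $\epsilon>0$ is so small that $\Phi(M)<0$. Since $h$ is continuous on $[0,\rho]$, the function $\Phi$ attains its minimum. Replace $M$ by a minimizer. Then still $c^Th[M]c<0$. By (1), $M$ has at most one zero above the diagonal, and so its diagonal is positive. Write
\[
M=\xi\xi^T+\sum_{l=1}^L\eta^l(\eta^l)^T,
\]
where each $\eta^l\neq0$ has at least two zero coordinates. Here $L\geq1$, since $M$ has rank at least two.

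Subtracting a small positive multiple of $\eta^l(\eta^l)^T$ strictly decreases $\Phi$ if the entries stay nonnegative, by Lemma \ref{L:mono}. So for each $l$, this subtraction must create a negative entry. Hence $M$ has a zero, say $m_{1n}=0$, and $\eta^l_1\eta^l_n>0$ for all $l$. In particular,
\begin{equation}\label{E:zero}
\xi_1\xi_n=-\sum_l\eta^l_1\eta^l_n<0.
\end{equation}
Choose signs so that $\eta^l_1,\eta^l_n>0$ and $\xi_1<0<\xi_n$. Let $p$ be an index with $\eta^1_p=0$, so that $p\neq1,n$. After interchanging $1$ and $n$ and replacing $\xi$ by $-\xi$ if necessary, we may also assume that $\xi_p\leq0$.

\smallskip\noindent\textbf{Step 2: the first-order conditions.} Consider the matrices $X=\xi'\xi'^T+\sum_lt_l\eta^l(\eta^l)^T$, with $(\xi',t)$ near $(\xi,(1,\dots,1))$ and subject to $x_{1n}=0$. They lie in $\mathcal C$, and $\Phi$ is a smooth function of their remaining entries, which are all positive. The constraint has nonzero derivative in $t_1$. The Lagrange multiplier rule therefore gives a symmetric matrix $W$ such that
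\[
w_{ij}=c_ic_jh'(m_{ij})+\delta_{ij}\frac{\epsilon\rho}{(\rho-m_{ii})^2}\qquad(\{i,j\}\neq\{1,n\}),
\]
the entry $w_{1n}$ is determined by the multiplier, and
\begin{equation}\label{E:KKT}
W\xi=0,\qquad(\eta^l)^TW\eta^l=0\quad(1\leq l\leq L).
\end{equation}
Since $h'\in\Pres_{n-2}$ by Lemma \ref{L:descent}, we also have
\begin{equation}\label{E:pos}
y^TWy>0\quad\text{if } y\neq0,\ y_1=0,\text{ and $y$ has a second zero coordinate.}
\end{equation}

\smallskip\noindent\textbf{Step 3: the contradiction.} Put $v^l:=\eta^l-(\eta^l_1/\xi_1)\xi$. Then $v^l_1=0$ and $v^l_n>0$, and $(v^l)^TWv^l=0$ by \eqref{E:KKT}. The vector $v^k/v^k_n-v^l/v^l_n$ vanishes at $1$ and $n$, so \eqref{E:pos} gives $(v^k)^TWv^l\leq0$. Thus $y^TWy\leq0$ on the convex cone generated by the $v^l$.

This cone contains $v^1$, whose $p$th coordinate is $\eta^1_1\xi_p/|\xi_1|\leq0$. By \eqref{E:zero}, it also contains
\[
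\sum_l\eta^l_nv^l=\sum_l\eta^l_n\eta^l+\xi_n\xi=Me_n,
\]
whose $p$th coordinate is $m_{pn}\geq0$. Some convex combination $y$ of these two vectors therefore satisfies $y_1=y_p=0$, $y_n>0$, and $y^TWy\leq0$. This contradicts \eqref{E:pos}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
Clearly (4) implies (1), and Lemma \ref{L:cliquesum} gives the converse under the hypothesis on blocks. It remains to show that (1), (2), and (3) are equivalent. Put $h(x):=f(x)/x$ on $(0,R)$.

\medskip\noindent\textbf{Reduction to smooth functions.} Each of the three conditions implies that $f$ is continuous on $I$ with $f(0)=0$. For (2), this holds because $h\in\Pres_2$. Under (1), we have $f\in\Pres_2$, and $G$ contains an induced path on three vertices. Set
\[
B_\mu:=\begin{pmatrix}\mu&1&1\\1&1&0\\1&0&1\end{pmatrix}.
\]
For small $t\geq0$, the matrix $tB_2$, placed on this path, is a clique sum in $\bp_G(I)$. Taking $t=0$, and then $t\to0^+$, shows that $f(0)B_1$ and $f(0^+)B_1$ are positive semidefinite. As $B_1$ is indefinite, $f(0)=f(0^+)=0$.

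Now let $f_\delta(x):=\int f(e^{-s}x)\phi_\delta(s)\,ds$, where $\phi_\delta$ is a smooth probability density supported in $(0,\delta)$. Then $f_\delta$ is smooth, is continuous on $I$, and vanishes at $0$. Also $f_\delta\to f$ locally uniformly. Each of (1)--(3) is stable under the substitution $x\mapsto e^{-s}x$, under averaging, and under these limits. So each holds for $f$ if and only if it holds for all $f_\delta$, and we may assume that $f$ is smooth.

We will use the following observation. If $f',\dots,f^{(j+1)}$ are bounded near $0$, then so are $h,\dots,h^{(j)}$, because
\begin{equation}\label{E:h}
h^{(k)}(x)=\int_0^1t^kf^{(k+1)}(tx)\,dt\qquad(0\leq k\leq j).
\end{equation}

\medskip\noindent\textbf{(3) $\Rightarrow$ (2).} Since $r\geq\omega$, Theorem \ref{T:BG} gives $f\in\Pres_\omega$. The functions $f^{(k)}$ with $k\leq r-2$ are nonnegative and nondecreasing. By \eqref{E:h}, $h^{(k)}$ is bounded near $0$ for $k\leq r-3$. As $h\in\Han_\omega\subset\Han_{r-1}$, Lemma \ref{L:descent} gives $h\in\Pres_{r-1}$.

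\medskip\noindent\textbf{(2) $\Rightarrow$ (3).} By Theorem \ref{T:BG}, it remains only to show that $f^{(\omega)}\geq0$ when $r=\omega+1$. In that case $g:=h^{(\omega-2)}\in\Pres_2$ by Lemma \ref{L:descent}, and so
\[
f^{(\omega)}=xg''+\omega g'=x^{-1}\E^2g+(\omega-1)g'\geq0.
\]

\medskip\noindent\textbf{(1) $\Rightarrow$ (2).} Write $n=\omega$. Matrices supported on a largest clique show that $f\in\Pres_n$. If $r=n$, then (3) holds by Theorem \ref{T:BG}, and hence so does (2).

Suppose $r=n+1$. We have $h\in\Han_n$, and $h^{(k)}$ is bounded near $0$ for $k\leq n-3$ by \eqref{E:h}. Hence $g:=h^{(n-2)}\in\Han_2$ by Lemma \ref{L:descent}(1), so $g(e^t)$ is nonnegative and convex. By Lemma \ref{L:descent}(2), it suffices to show that $g$ is bounded near $0$. By convexity, it is enough to bound $g$ along one sequence tending to $0$.

Label the vertices of a copy of $K_{n+1}-e$ by $0,\dots,n$, with missing edge $\{0,n\}$. Fix $a\in(0,R)$, and let $A$ be the Gram matrix of the vectors
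\[
\sqrt a\,(1,\epsilon i)\quad(0\leq i\leq n-1),\qquad\sqrt a\,(0,1),
\]
padded with zeros. The two coordinates exhibit $A$ as a clique sum, and $A\in\bp_G(I)$ for small $\epsilon>0$. Let $c_i=(-1)^{n-1-i}\binom{n-1}{i}$ for $0\leq i\leq n-1$. The Cauchy--Schwarz inequality for $f[A]$ gives
\[
\Big(\sum_ic_if(a\epsilon i)\Big)^2\leq f(a)\sum_{i,j}c_ic_jf(a+a\epsilon^2ij).
\]
Since $\sum_ic_ii^k=0$ for $k<n-1$, Taylor's formula at $a$ shows that the right side is $O(\epsilon^{2n-2})$. Put $\delta=a\epsilon$, and let $\Delta_\delta$ be the forward difference with step $\delta$. Using $f(0)=0$ and the mean value theorem for differences, we find
\[
\sum_ic_if(\delta i)=(n-1)\,\delta\,(\Delta_\delta^{n-2}h)(\delta)=(n-1)\,\delta^{n-1}g(x_\delta)
\]
for some $x_\delta\in[\delta,(n-1)\delta]$. Thus $g(x_\delta)=O(1)$ as $\delta\to0^+$, as required.

\medskip\noindent\textbf{(2) $\Rightarrow$ (1).} If $r=\omega+1$, then $h\in\Pres_\omega$, and \eqref{E:basic} finishes the proof. So let $r=\omega=n\geq3$. Then $f\in\Pres_n$ and $h\in\Pres_{n-1}\cap\Han_n$. A clique with $n$ vertices shares at most $n-2$ of them with any other maximal clique, since $G$ contains no $K_{n+1}-e$.

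Suppose $c^Tf[A_0]c<0$ for a clique sum $A_0\in\bp_G(I)$. The entrywise nonnegative clique sums $A$ with $A\preceq A_0$ and $c^Tf[A]c\leq c^Tf[A_0]c$ form a nonempty compact set. Choose such an $A$ of least trace, and write $A=\sum_CA_C$ over the maximal cliques. By \eqref{E:basic}, there is a maximal clique $C$ such that $h[M]$ is not positive semidefinite, where $M:=A|_C$. Necessarily $|C|=n$, and so $M-A_C|_C\in\F_{n-2}$.

By Proposition \ref{P:key}(2), $A_C$ has rank at least two. By Proposition \ref{P:key}(1), there is $v\in C$ such that all entries of $M$ outside row and column $v$ are positive. The range of $A_C$ contains a vector $\eta\neq0$ with $\eta_v=0$. For small $t>0$, the matrix $A':=A-t\eta\eta^T$ is then an entrywise nonnegative clique sum. Since $\eta\eta^T\in\F_{n-1}$, Lemma \ref{L:mono} gives $f[A']\preceq f[A]$. This contradicts the minimality of the trace.
\end{proof}

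\section{Odd cycles and the criterion for trees}\label{S4}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $G$ is bipartite, then $(\omega,r)=(2,3)$, as for trees, and Theorem \ref{thmA} applies.

Suppose instead that $G$ contains a cycle of odd length $\ell$. For $\epsilon>0$, the function
\[
f_\epsilon(x):=x\max(1,x)^\epsilon
\]
satisfies the conditions of Theorem \ref{T:tree} on $[0,\infty)$. We will find $\epsilon$ and a matrix $B\in\bp_G([0,\infty))$, supported on the cycle, such that $f_\epsilon[B]$ is not positive semidefinite. This suffices for every $R$, by considering $f_\epsilon(\lambda x)$ and $B/\lambda$ for large $\lambda$.

If $\ell=3$, take $B=uu^T$ with $u=(1/2,1,2)^T$, and let $y=(2,-1,0)^T$. Then $y^Tf_\epsilon[B]y=0$, while $f_\epsilon[B]y\neq0$. So $f_\epsilon[B]$ is not positive semidefinite.

Let $\ell\geq5$. Put $t_1=\dots=t_{\ell-2}=\ell$ and $t_{\ell-1}=T\geq\ell$, and define a symmetric matrix $A$ by
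\[
x^TAx=\sum_{i=1}^{\ell-1}t_i(x_i+x_{i+1})^2-(x_1-x_\ell)^2.
\]
Its entries are nonnegative, and it has zeros according to the cycle. As $\ell$ is odd, $x_1-x_\ell$ is the alternating sum of the terms $x_i+x_{i+1}$. Since $\sum_i1/t_i<1$, the Cauchy--Schwarz inequality gives $A\succeq0$. Also $Ac=0$, where $c_i=(-1)^{i-1}$. The entries we need are
\[
a_{11}=\ell-1,\quad a_{12}=\ell,\quad a_{1\ell}=1,\quad a_{22}=2\ell,\quad a_{\ell\ell}=T-1.
\]
Let $B=DAD$, where $D$ is diagonal with $d_i=a_{ii}^{-1/2}$ for $i\geq2$, and $d_1$ is so large that $b_{11},b_{12},b_{1\ell}>1$. The entries of $B$ outside the first row and column are at most $1$. Put $y=D^{-1}c$. Then $y^Tf_\epsilon[B]y$ vanishes at $\epsilon=0$, and its derivative in $\epsilon$ there equals
\[
(\ell-1)\log b_{11}-2\ell\log b_{12}+2\log b_{1\ell}
=(\ell-1)\log(\ell-1)-\ell\log(\ell/2)-\log(T-1).
\]
This is negative for large $T$. Hence $y^Tf_\epsilon[B]y<0$ for small $\epsilon>0$.
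\end{proof}

\section{Schur powers, clique numbers, and absolute monotonicity}\label{S5}

A decomposition of a positive semidefinite matrix restricts the supports of its summands, and Schur products combine such restrictions. We use this first with a proper coloring. Note that clique sums are stable under diagonal congruence, and under Schur multiplication by positive semidefinite matrices. We may therefore discard zero rows and assume throughout this section that $A\in\bp_G([0,\infty))$ is the Gram matrix of unit vectors $u_i$, $i\in V$. We write $\omega=\omega(G)\geq2$ where $\omega$ appears.

\begin{lemma}\label{L:chi}
$A^{\circ k}$ is a clique sum for every integer $k\geq\chi(G)$.
\end{lemma}

\begin{proof}
Let $U$ be a color class of an optimal coloring, and let $a_v$ be the $v$th column of $A$. The vectors $u_v$, $v\in U$, are orthonormal. So $A=S_U+\sum_{v\in U}a_va_v^T$, where $S_U\succeq0$ is supported outside $U$. Expand the Schur product of these decompositions over all classes. If $v\in U$ lies in the support of a term, then the factor of that term coming from $U$ is $a_va_v^T$. Every other vertex of the support is then adjacent to $v$. Thus each term is supported on a clique.
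\end{proof}

\subsection{Nearly orthogonal clusters}

The chromatic number is not bounded in terms of $\omega$. We therefore replace color classes by unions of small clusters, whose tensor powers span nearly orthogonal subspaces. This takes three lemmas. The first is a Ramsey estimate; see \cite{AK} for related bounds on nearly orthogonal vectors.

\begin{lemma}\label{L:row}
For every $i$, we have $\sum_ja_{ij}^{4\omega}\leq2^{\omega+1}$.
\end{lemma}

\begin{proof}
For integers $t\geq0$, let $S_t=\{j:a_{ij}^2>1/(t+1)\}$, so that $S_0=\emptyset$. By Bessel's inequality, an independent subset of $S_t$ has at most $t$ vertices. The Erd\H{o}s--Szekeres bound on Ramsey numbers then gives $|S_t|\leq\binom{\omega+t}{\omega}\leq(t+1)^\omega$. On $S_t\setminus S_{t-1}$ we have $a_{ij}^2\leq1/t$. Hence the sum is at most
\[
\sum_{t\geq1}(t+1)^\omega t^{-2\omega}\leq2^\omega\sum_{t\geq1}t^{-2}\leq2^{\omega+1}.\qedhere
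\]
\end{proof}

The second lemma holds however close the vectors within one cluster are.

\begin{lemma}\label{L:angle}
Let $C,D\subset V$ have at most $\omega$ elements each, and suppose $a_{ij}\leq\rho\leq1$ for all $i\in C$, $j\in D$. Let $m>2\omega$. If $x\in\operatorname{span}\{u_i^{\otimes m}:i\in C\}$ and $y\in\operatorname{span}\{u_j^{\otimes m}:j\in D\}$, then
\[
|\langle x,y\rangle|\leq(em/\omega)^\omega\,\rho^{m-2\omega}\,\|x\|\,\|y\|.
\]
\end{lemma}

\begin{proof}
Write $C=\{1,\dots,p\}$, and let $P_i$ be the orthogonal projection onto $\R u_i$. For a word $\sigma\in\{0,1\}^m$ with fewer than $p$ ones, define $\Pi_\sigma=Q_1\otimes\dots\otimes Q_m$ as follows. If exactly $i-1$ ones precede position $s$, then $Q_s=P_i$ when $\sigma_s=0$, and $Q_s=\Id-P_i$ when $\sigma_s=1$. These projections are mutually orthogonal, as one sees at the first position where two words differ. Their number is at most $N:=(em/\omega)^\omega$.

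Expand the identity one tensor factor at a time by the same rule, and stop a branch when its $p$th one occurs. A stopped branch has every $\Id-P_i$ among its factors, so it annihilates every $u_i^{\otimes m}$ with $i\in C$. Hence $x=\sum_\sigma\Pi_\sigma x$. Similarly $y=\sum_\tau\Pi'_\tau y$, for the projections built from $D$.

Any two words $\sigma,\tau$ both vanish in at least $m-2\omega$ positions. Each such position contributes a factor of norm at most $\rho$ to $\Pi_\sigma\Pi'_\tau$. Therefore
\[
|\langle x,y\rangle|\leq\rho^{m-2\omega}\sum_\sigma\|\Pi_\sigma x\|\sum_\tau\|\Pi'_\tau y\|\leq\rho^{m-2\omega}N\|x\|\|y\|.\qedhere
\]
\end{proof}

The third lemma adapts the ball-growing method from the theory of network decompositions \cite{Awerbuch,LS}. Put
\[
L:=\lfloor\log_2\omega\rfloor+1,\qquad\theta:=\frac{\pi}{8L^2}.
\]

\begin{lemma}\label{L:cluster}
There is a partition $V=V_1\cup\dots\cup V_L$, and a partition of each $V_t$ into clusters of size at most $\omega$, such that $a_{ij}\leq\cos\theta$ whenever $i,j$ lie in different clusters of the same $V_t$.
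\end{lemma}

\begin{proof}
Form an auxiliary graph $\Gamma$ by joining $i$ and $j$ when the angle between $u_i$ and $u_j$ is less than $\theta$. Let $B(z,s)$ be the ball of radius $s$ about $z$ in the path metric of $\Gamma$. Two vectors indexed by $B(z,2L^2)$ make an angle less than $4L^2\theta=\pi/2$. So this ball is a clique of $G$, and
\[
|B(z,2L^2)|\leq\omega<2^L.
\]

Set $W_0=V$. In round $t$, start with the pool $W=W_{t-1}$. Pick $z\in W$, and take the least $s\geq0$ such that
\[
|B(z,s+1)\cap W|\leq2|B(z,s)\cap W|.
\]
Then $s<L$, since otherwise $|B(z,L)|>2^L$. Declare $B(z,s)\cap W$ a cluster of $V_t$, and place the rest of $B(z,s+1)\cap W$ in $W_t$. Remove this whole group from the pool, and repeat until the pool is empty. No edge of $\Gamma$ joins two clusters of the same round.

Each removed group has diameter at most $2L$, and at most half of it is placed in $W_t$. Consequently, for all $z$ and $s$,
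\[
|W_t\cap B(z,s)|\leq\tfrac12|W_{t-1}\cap B(z,s+2L)|.
\]
Iterating gives $|W_L\cap\{z\}|\leq2^{-L}|B(z,2L^2)|<1$ for every $z$. Hence $W_L=\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{L:chi} and the remarks preceding it, the first assertion follows once we show that $A^{\circ k}$ is a clique sum for one exponent $k=O(\omega L^6)$. Let $m=\kappa\omega$, with $\kappa=C_1L^5$. Here $C_1>6$ is an absolute integer constant, chosen so that
\begin{equation}\label{E:kappa}
4e\kappa\exp\big(-(\kappa-6)\theta^2/2\big)\leq1.
\end{equation}
This is possible because $\kappa\theta^2=\pi^2C_1L/64$. Put $B=A^{\circ m}$, the Gram matrix of the vectors $u_i^{\otimes m}$.

\smallskip\noindent\textbf{Step 1: one class.} Fix a class $V_t$ from Lemma \ref{L:cluster}. For distinct clusters $C,D\subset V_t$, let
\[
\rho_{CD}:=\max_{i\in C,\,j\in D}a_{ij}\leq\cos\theta,\qquad\gamma_{CD}:=(e\kappa)^\omega\rho_{CD}^{m-2\omega}.
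\]
By Lemma \ref{L:angle},
\begin{equation}\label{E:block}
\begin{pmatrix}\gamma_{CD}B_{CC}&B_{CD}\\B_{DC}&\gamma_{CD}B_{DD}\end{pmatrix}\succeq0.
\end{equation}
Lemma \ref{L:row} gives $\sum_{D\neq C}\rho_{CD}^{4\omega}\leq\omega2^{\omega+1}\leq4^\omega$. Since $\cos\theta\leq e^{-\theta^2/2}$, we deduce from \eqref{E:kappa} that
\[
\sum_{D\neq C}\gamma_{CD}\leq(4e\kappa)^\omega(\cos\theta)^{m-6\omega}\leq1.
\]
Thus $B|_{V_t}$ is the sum of the matrices \eqref{E:block} and of nonnegative multiples of the blocks $B_{CC}$. By Lemma \ref{L:dec}(1), $B$ is a sum of positive semidefinite matrices whose supports each meet $V_t$ in at most $2\omega$ vertices.

\smallskip\noindent\textbf{Step 2: all classes.} Take the Schur product of these $L$ decompositions of $B$. This shows that $A^{\circ Lm}\in\F_{2\omega L}$. Let $Z$ be one of the summands, with support $U$. Since $|U|\leq2\omega L$, Lemma \ref{L:chi} shows that $(A|_U)^{\circ2\omega L}$ is a clique sum for the subgraph induced on $U$. Hence $Z\circ A^{\circ2\omega L}$ is a clique sum for $G$. Summing over $Z$, we conclude that $A^{\circ k}$ is a clique sum for $k=Lm+2\omega L=O(\omega L^6)$.

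\smallskip\noindent\textbf{Step 3: preservers.} Let $k$ be as in the theorem, let $h\in\Pres_\omega$, and put $f(x)=x^kh(x)$. For any $A\in\bp_G(I)$, write $A^{\circ k}=\sum_CB_C$ as a clique sum. Then $f[A]=\sum_CB_C\circ h[A]\succeq0$, because $h[A|_C]\succeq0$ for every clique $C$. The inclusion $\Pres_G\subset\Pres_\omega$ follows by restricting to a largest clique. Applying both inclusions to powers, the theorem of FitzGerald and Horn gives the bounds on $\CE(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
If the clique numbers are unbounded, a common preserver preserves positivity on $\bp_n(I)$ for every $n$. Such functions are absolutely monotonic on $I$, by Vasudeva's theorem in the form stated in \cite[Theorem 2.4]{GKR-sparse}. If the clique numbers are bounded, Theorem \ref{thmC} shows that $x^\alpha$ is a common preserver for all large $\alpha$. (Graphs without edges impose no restriction on $\alpha$.) When $\alpha$ is not an integer, some derivative of $x^\alpha$ is negative, so it is not absolutely monotonic.
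\end{proof}

\end{document}
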